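# Four anticommuting involutions: a short proof of the $\mathfrak{so}(4,1)$ theorem for 3-cosymplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti Montano, De Nicola and Yudin proved that $\mathfrak{so}(4,1)$ acts on the basic cohomology of a compact 3-cosymplectic manifold. They also obtained a splitting of the de Rham cohomology and restrictions on the Betti numbers. We give a short proof of all these statements. Under commutation with wedge products and contractions, the four operators $-H$ and $L_\alpha+\Lambda_\alpha$ act as anticommuting involutions, and this yields $\mathfrak{so}(4,1)$ directly. The only analytic input is the ordinary Hodge theorem.

## 1. Introduction

### The theorem

Let $(M^{4n+3},g,\phi_\alpha,\xi_\alpha,\eta_\alpha)$, $\alpha=1,2,3$, be a compact connected 3-cosymplectic manifold. We identify vectors with 1-forms using $g$. The structure tensors of a cosymplectic manifold are parallel [Bl, §6.5], so we have the following data.

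- The Reeb fields $\xi_1,\xi_2,\xi_3$ are orthonormal and parallel, with dual forms $\eta_1,\eta_2,\eta_3$.
- On $V=\langle\xi_1,\xi_2,\xi_3\rangle^\perp$, the $\phi_\alpha$ are parallel orthogonal complex structures with $\phi_1\phi_2=-\phi_2\phi_1=\phi_3$.

Put $J_\alpha=-\phi_\alpha$ on $V$, which is the pullback action on 1-forms, and put $J_\alpha=0$ on $V^\perp$. Let $\Xi_\alpha$ be the parallel 2-form defined by $\iota_v\Xi_\alpha=J_\alpha v$. Define ten operators on forms:

- $L_\alpha$ is wedge product with $\Xi_\alpha$, and $\Lambda_\alpha=*L_\alpha*$ is its pointwise adjoint;
- $K_\alpha$ is the extension of $J_\alpha$ to a derivation of the exterior algebra;
- $H$ is multiplication by $2n-k$ on $k$-forms.

A form is *horizontal* if every $\iota_{\xi_\alpha}$ kills it, that is, if it is a section of $\bigwedge V$. A form $\beta$ is *basic* if $\beta$ and $d\beta$ are horizontal. Write $H_B^*(M)$ for the cohomology of the basic forms, and put $b_k^h=\dim H^k_B(M)$. Let $\mathcal B$ be the space of horizontal harmonic forms, denoted $\Omega^*_{H,000}(M)$ in [CDY].

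**Theorem** (Cappelletti Montano–De Nicola–Yudin [CDY]).

**(a)** *The natural maps $\mathcal B\to H_B^*(M)$ and $\bigwedge\langle\eta_1,\eta_2,\eta_3\rangle\otimes H_B^*(M)\to H_{dR}^*(M)$ are isomorphisms. In particular,*
$$b_k=b_k^h+3b_{k-1}^h+3b_{k-2}^h+b_{k-3}^h .$$

**(b)** *The operators $H,L_\alpha,\Lambda_\alpha,K_\alpha$ preserve $\mathcal B$. Their span is the image of a representation of $\mathfrak{so}(4,1)$ on $\mathcal B\cong H^*_B(M)$, which is faithful if $n\ge1$.*

**(c)** *For odd $k$, the space $H_B^k(M)$ is a module over the quaternions, and both $b_k^h$ and $b_{k-1}+b_k$ are divisible by $4$.*

**(d)** *We have $b_{2p}^h\ge\binom{p+2}{2}$ for $0\le p\le n$, and $b_k\ge\binom{k+2}{2}$ for $0\le k\le 2n+1$.*

For $n=0$, all ten operators vanish on $\mathcal B=\mathbb R$.

### Previous proofs

The proof in [CDY] uses transversal Hodge theory for (a). For (b), it computes brackets in a quaternionic frame, completes the multiplication table of the ten operators, and compares it with that of $\mathfrak{so}(4,1)$. A more general splitting theorem, also proved by transversal Hodge theory, is [CDMY, Theorem 3.1]. Parts (c) and (d) extend hyperkähler results going back to Wakakuwa [Wk].

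The linear algebra in (b) is that of Verbitsky's theorem on hyperkähler manifolds [V1]. The shortest treatments of it that I know are the following.

1. Looijenga and Lunts [LL, §4] reduce to quaternionic dimension one and use a five-dimensional subrepresentation. One must then show that this subrepresentation is faithful. Bottini's concise account [Bo, §2] does so by quoting Verbitsky's bracket relations.
2. Leung and Li [LeLi] embed $\mathfrak{sp}(1,1)$ in $\mathfrak{so}(V\oplus V^*)$ and apply the spin representation. To reach (b), one then identifies the resulting operators and uses the exceptional isomorphism $\mathfrak{sp}(1,1)\cong\mathfrak{so}(4,1)$.
3. Soldatenkov [S, §2.3] deduces it from the results on Clifford modules and $k$-symplectic structures in [KSV, §3].

### What is new

The contribution is the proof in §2, which to my knowledge has not appeared before. It replaces ten operators and their multiplication table by **four operators and one relation**. That relation comes from the Leibniz rule and the anticommutation of the $J_\alpha$.

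The argument uses no frame, reduction in dimension, spin representation or exceptional isomorphism. It does not assume the Kähler relation $[L,\Lambda]=-H$, which comes out as a special case. The idea of looking at the action on $V\oplus V^*$ is shared with [LeLi]. Here we need only the elementary fact, proved below, that this action determines a traceless operator.

The remaining sections shorten the rest of [CDY] using standard tools. Transversal Hodge theory, the ordering of monomials in (d), and the cell decomposition used for their non-product example all become unnecessary. No result of [CDY], and no form of Verbitsky's theorem, is assumed.

**Notation.** We write $\varepsilon_v$ for wedge product with $v$, and $\iota_v$ for its adjoint, contraction with $v$. We put $\{A,B\}=AB+BA$. The Leibniz rule gives
$$[\iota_v,L_\alpha]=\varepsilon_{J_\alpha v}=[K_\alpha,\varepsilon_v],\qquad [\varepsilon_v,L_\alpha]=0. \tag{1}$$
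The operator $K_\alpha$ is skew-adjoint because $J_\alpha$ is. Taking adjoints in (1) therefore gives
$$[\Lambda_\alpha,\varepsilon_v]=\iota_{J_\alpha v}=[K_\alpha,\iota_v],\qquad [\Lambda_\alpha,\iota_v]=0. \tag{2}$$

## 2. The Lie algebra

In this section we work at one point, so $V$ is a Euclidean space of dimension $4n$. On $\bigwedge V$ put
$$X_0=-H,\qquad X_\alpha=L_\alpha+\Lambda_\alpha\quad(\alpha=1,2,3).$$

**Proposition 1.** *There is a representation of $\mathfrak{so}(4,1)$ on $\bigwedge V$ that sends four fixed generators to $X_0,\dots,X_3$. Its image is the span of $H,L_\alpha,\Lambda_\alpha,K_\alpha$.*

*Proof.* **Step 1: four involutions.** For $w=(u,v)\in V\oplus V$, put $c(w)=\varepsilon_u+\iota_v$. By degree considerations and (1), (2), we have $[X_i,c(w)]=c(\sigma_iw)$, where
$$\sigma_0(u,v)=(u,-v),\qquad \sigma_\alpha(u,v)=(-J_\alpha v,\,J_\alpha u).$$
Clearly $\sigma_0^2=1$ and $\sigma_0\sigma_\alpha=-\sigma_\alpha\sigma_0$. Also $\sigma_\alpha\sigma_\beta$ acts as $-J_\alpha J_\beta$ on both summands. Thus $\{\sigma_i,\sigma_j\}=2\delta_{ij}$.

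The identity $[AB,C]=A\{B,C\}-\{A,C\}B$ now shows that $x_i=\sigma_i$ satisfies
$$[[x_i,x_j],x_k]=4(\delta_{jk}x_i-\delta_{ik}x_j)\qquad(0\le i,j,k\le3). \tag{R}$$

**Step 2: the $X_i$ satisfy (R).** First note:

> $(*)$ A traceless operator $Z$ on $\bigwedge V$ that commutes with every $c(w)$ is zero.

Indeed, all contractions kill $Z1$, so $Z1$ is a scalar. Since $Z$ commutes with wedge products, it is multiplication by that scalar. The trace condition makes the scalar zero.

Now let $Z$ be the difference of the two sides of (R) for $x_i=X_i$. By the Jacobi identity, $[Z,c(w)]=c(zw)$, where $z$ is the same difference for $x_i=\sigma_i$. By Step 1, $z=0$.

Moreover, $Z$ is traceless. Commutators are traceless, $L_\alpha$ and $\Lambda_\alpha$ shift degrees, and $\operatorname{tr}H=0$ because $\binom{4n}{k}=\binom{4n}{4n-k}$. Hence $Z=0$ by $(*)$.

**Step 3: (R) gives $\mathfrak{so}(4,1)$.** Use the quadratic form $y_0^2+\dots+y_3^2-y_4^2$, and let $E_{ij}$ be the matrix units. A basis of $\mathfrak{so}(4,1)$ is
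$$B_i=2(E_{i4}+E_{4i})\quad(0\le i\le3),\qquad [B_i,B_j]=4(E_{ij}-E_{ji})\quad(0\le i<j\le3).$$
The rule $E_{ab}E_{cd}=\delta_{bc}E_{ad}$ shows that the $B_i$ satisfy (R).

For any solution of (R), the relation and the Jacobi identity express every bracket among the elements $x_i$ and $[x_i,x_j]$ as a linear combination of these elements. The coefficients do not depend on the solution. So the linear map
$$B_i\mapsto X_i,\qquad [B_i,B_j]\mapsto[X_i,X_j]$$
is a Lie algebra homomorphism.

**Step 4: the image.** By degrees, $[X_0,X_\alpha]=2(L_\alpha-\Lambda_\alpha)$. Since $-J_1J_2=J_3$, equations (1) and (2) give $[K_3,c(w)]=c(\sigma_1\sigma_2w)$. Hence $[X_1,X_2]-2K_3$ commutes with every $c(w)$. It is traceless because $K_3$ is skew-adjoint. By $(*)$, we get $[X_1,X_2]=2K_3$, and likewise for cyclic permutations of the indices. So the image is spanned by $H$, the $L_\alpha\pm\Lambda_\alpha$ and the $K_\alpha$. $\square$

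*Remark.* The brackets computed in frames in [CDY] are now consequences. The case $(i,j,k)=(0,\alpha,\alpha)$ of (R) reads $[L_\alpha,\Lambda_\alpha]=-H$. The case $(0,1,2)$ reads $[L_1,\Lambda_2]=[\Lambda_1,L_2]$, so both brackets equal $K_3$ by Step 4.

## 3. Passing to cohomology

We use two textbook facts about a compact oriented Riemannian manifold. First, in a local orthonormal frame,
$$d=\sum_i\varepsilon_{e_i}\nabla_{e_i},\qquad d^*=-\sum_i\iota_{e_i}\nabla_{e_i}. \tag{3}$$

The second is the Hodge theorem for $\Delta=\{d,d^*\}$ [Wa, Chapter 6]. The harmonic forms are closed and form a finite-dimensional space that maps isomorphically onto $H^*_{dR}(M)$. There is a Green operator $G$ such that $\beta-\Delta G\beta$ is harmonic for every $\beta$, and $G$ commutes with every linear operator that commutes with $\Delta$.

Below, $\xi$ denotes any of the three Reeb fields. The next lemma is a special case of a known fact about parallel forms; see [V2, Proposition 2.7] and [DY]. We include the standard argument.

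**Lemma 2.** *The Laplacian commutes with $L_\alpha$, $\Lambda_\alpha$, $\varepsilon_\xi$ and $\iota_\xi$.*

*Proof.* These operators and $K_\alpha$ commute with covariant derivatives. Hence (1), (3) and $\{\varepsilon_u,\iota_v\}=g(u,v)$ give
$$[d^*,L_\alpha]=[d,K_\alpha],\qquad \{d^*,\varepsilon_\xi\}=-\nabla_\xi=-\{d,\iota_\xi\}.$$
Parallel forms are closed, so $[d,L_\alpha]=0$ and $\{d,\varepsilon_\xi\}=0$. Using $d^2=0$, we obtain
$$[\Delta,L_\alpha]=\{d,[d,K_\alpha]\}=0,\qquad [\Delta,\varepsilon_\xi]=-[d,\{d,\iota_\xi\}]=0 .$$
Take adjoints for $\Lambda_\alpha$ and $\iota_\xi$. $\square$

**Proof of (a).** Elements of $\mathcal B$ are closed and horizontal, hence basic. The map $\mathcal B\to H_B^*(M)$ is injective because $\mathcal B$ injects into $H^*_{dR}(M)$.

For surjectivity, note that $\Delta$ and $G$ commute with $\iota_\xi$, and that $d^*$ anticommutes with it by (3). So all three preserve horizontal forms. Given a closed basic form $\beta$, put $\tau=d^*G\beta$. Since $dG\beta=Gd\beta=0$, we have $d\tau=\Delta G\beta$. Thus $\tau$ and $d\tau$ are horizontal, so $\tau$ is basic and $\beta-d\tau\in\mathcal B$.

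Finally, every form is uniquely a sum $\sum_{S\subseteq\{1,2,3\}}\eta_S\wedge\beta_S$ with $\beta_S$ horizontal, where $\eta_S$ is the ordered wedge product of the $\eta_\alpha$ with $\alpha\in S$. By Lemma 2, its Laplacian is $\sum\eta_S\wedge\Delta\beta_S$. By uniqueness, the form is harmonic exactly when every $\beta_S$ lies in $\mathcal B$. This gives the second isomorphism. $\square$

**Proof of (b).** By (1) and (2), $L_\alpha$ and $\Lambda_\alpha$ commute with $\iota_\xi$, so they restrict to the operators on $\bigwedge V$ used in §2. Applying Proposition 1 at every point gives a representation on horizontal forms. Its generators $X_i$ commute with $\Delta$ by Lemma 2, so $\mathcal B$ is a subrepresentation.

If $n\ge1$, then $H1=2n\ne0$. The representation on $\mathcal B$ is then nonzero, and it is faithful because $\mathfrak{so}(4,1)$ is simple. $\square$

## 4. Betti numbers

Put $P(t)=\sum b_kt^k$ and $Q(t)=\sum b_k^ht^k$. By (a), $P=(1+t)^3Q$.

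**Proof of (c).** As in [CDY], let $I_\alpha$ be the algebra automorphism of $\bigwedge V$ induced by $J_\alpha$. On $V$ we have $J_\alpha=\exp(\frac\pi2J_\alpha)$, so $I_\alpha=\exp(\frac\pi2K_\alpha)$. By (b), $I_\alpha$ therefore preserves the finite-dimensional space $\mathcal B^k$.

For odd $k$, the map $-1$ on $V$ induces $-1$ on $\bigwedge^kV$. Hence $I_1^2=I_2^2=-1$ and $I_1I_2=-I_2I_1$ on $\mathcal B^k$. So $\mathcal B^k$ is a quaternionic vector space, and $4\mid b_k^h$.

Modulo $4$, both $Q$ and $(1+t)^4\equiv1+2t^2+t^4$ contain only even powers of $t$. The same is then true of their product $(1+t)P$, whose coefficient of $t^k$ is $b_{k-1}+b_k$. $\square$

**Proof of (d).** Let $F$ be a nonzero real homogeneous polynomial of degree $p\le n$ in three variables. By (b), the form $F(\Xi_1,\Xi_2,\Xi_3)=F(L_1,L_2,L_3)1$ lies in $\mathcal B^{2p}$. We show that it is nonzero.

Choose a unit vector $a\in\mathbb R^3$ with $F(a)\ne0$. At one point of $M$, choose an orthonormal basis of $V$ of the form $e_s,J_1e_s,J_2e_s,J_3e_s$, where $1\le s\le n$. Put $f_s=\sum_\alpha a_\alpha J_\alpha e_s$. On the span of the $2n$ orthonormal vectors $e_s,f_s$, the form $\Xi_\alpha$ restricts to $a_\alpha\omega$, where $\omega=\sum_s e_s\wedge f_s$. So $F(\Xi_1,\Xi_2,\Xi_3)$ restricts to $F(a)\,\omega^p\ne0$.

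Counting polynomials gives $b_{2p}^h\ge\binom{p+2}{2}$. Thus $Q$ dominates $(1-t^2)^{-3}$ coefficientwise in degrees at most $2n+1$. In those degrees, $P$ therefore dominates
$$\frac{(1+t)^3}{(1-t^2)^3}=\frac1{(1-t)^3}=\sum_{k\ge0}\binom{k+2}{2}t^k. \qquad\square$$

This completes the proof of the Theorem.

## 5. The non-product example

The last result of [CDY] shows that the splitting in (a) need not come from a product or a torus bundle. It also has a short proof.

Give $\mathbb H/\mathbb Z^4$ the flat hyperkähler structure defined by left multiplication by $\mathbf i,\mathbf j,\mathbf k$. The map $f(q)=q\mathbf i$ preserves this structure. The product 3-cosymplectic structure therefore descends to
$$M_f=(\mathbb H/\mathbb Z^4\times\mathbb R^3)/\mathbb Z^3,\qquad m\cdot(q,x)=(f^{m_1+m_2+m_3}(q),\,x+m).$$

**Proposition 3.** *The basic cohomology of $M_f$ is not the cohomology of a compact hyperkähler four-manifold, and $M_f$ is not a fibre bundle with fibre $T^3$ over such a manifold.*

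*Proof.* The manifold $M_f$ is a finite quotient of the flat torus $\mathbb H/\mathbb Z^4\times\mathbb R^3/(4\mathbb Z)^3$, whose harmonic forms are the constant ones. So $\mathcal B$ is the $f$-invariant part of the real exterior algebra $\bigwedge\mathbb H$. The eigenvalues of $f$ are $i,i,-i,-i$. Hence $Q=1+4t^2+t^4$, and $b_1(M_f)=3$ by (a).

As in [CDY], we use Kodaira's classification of surfaces [BHPV, Chapter VI]: a compact connected hyperkähler four-manifold $N$ is a torus or a K3 surface. These have $b_2=6$ and $b_2=22$, which proves the first assertion.

A bundle over $N$ would give an exact sequence $\mathbb Z^3\to\pi_1(M_f)\to\pi_1(N)\to1$. If $N$ is a torus, this forces $b_1(M_f)\ge4$, a contradiction. If $N$ is a K3 surface, it is simply connected, so $\pi_1(M_f)$ is a quotient of $\mathbb Z^3$. This is impossible because $\pi_1(M_f)$ contains $\mathbb Z^7$. $\square$
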